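\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Prb}{\mathbf{Pr}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal fractional treedepth-fragility rates of planar and $K_{s,t}$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every planar graph has a random set of vertices that contains any
given vertex with probability at most~$1/a$ and whose deletion leaves a graph of
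treedepth~$O(a^2\log a)$. This is optimal and answers a question of Dvořák and
Sereni. More generally, we obtain the optimal bound~$O(a^{s-1}\log a)$ for
$K_{s,t}$-minor-free graphs, where $2\le s\le t$ and~$t\ge3$, and the
bound~$O(a^{n-2}\log a)$, optimal up to the logarithm, for $K_n$-minor-free
graphs. For planar graphs of maximum degree~$\Delta$, we also reduce the
corresponding bound on the component size from~$(\Delta-1)^{a+O(\sqrt a)}$
to~$O(a^3(\Delta-1)^a)$.
\end{abstract}

A planar graph can be made very simple by deleting a random set of vertices, even
if no individual vertex is allowed to run much risk of being deleted. For example,
removing every $a$-th layer of a breadth-first search, with a random offset, deletes
each vertex with probability~$1/a$ and leaves treewidth~$O(a)$. Baker's
approximation schemes~\cite{baker} are built on this fact. With a more careful
choice one can bound the treedepth of what remains and, when the degrees are
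bounded, the size of its components. We study how small these bounds can be.

We use the language of fractional fragility, due to Dvořák~\cite{twd}. A random
set~$X$ of vertices of a graph~$G$ is \emph{$\varepsilon$-thin} if
$\Prb[v\in X]\le\varepsilon$ for all~$v\in V(G)$. Given a graph parameter~$f$, a
class of graphs is \emph{fractionally $f$-fragile at rate~$r$} if, for each positive
integer~$a$, each graph~$G$ in the class has a $(1/a)$-thin random set~$X$ that
always satisfies $f(G-X)\le r(a)$. The case~$a=1$ is trivial, and asymptotic bounds
are meant for~$a\ge2$. The parameters of interest here are the treedepth~$\td$ and
the largest number~$\star$ of vertices in a component.

Dvořák and Sereni~\cite{ds} proved that planar graphs are fractionally
$\td$-fragile at rate~$O(a^3\log a)$, described planar graphs that require
rate~$\Omega(a^2\log a)$, and asked for the correct order. Hodor, La, Micek and
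Rambaud~\cite{hlmr} determined the rate of every proper minor-closed class up to a
factor of~$O(a)$. Their upper bounds are~$O(a^s\log a)$ for $K_{s,t}$-minor-free
graphs and~$O(a^{n-1})$ for $K_n$-minor-free graphs. They save the factor~$a$ under
the additional assumption that the treewidth is bounded, but the gap remained open
for planar graphs. As for the component size, Dvořák and Sereni showed that planar
graphs of maximum degree at most~$\Delta\ge3$ are fractionally $\star$-fragile at
rate~$(\Delta-1)^{a+O(\sqrt a)}$, while trees already require~$(\Delta-1)^{a-3}$.

We improve both planar bounds. Section~\ref{sec-size} is a short one, in which the
rate for the component size is brought down to~$O(a^3(\Delta-1)^a)$ in every proper
minor-closed class (Theorem~\ref{thm-size}).

Section~\ref{sec-td} contains our main result: $K_{s,t}$-minor-free graphs are
fractionally $\td$-fragile at rate~$O(a^{s-1}\log a)$, with no assumption on the
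treewidth (Theorem~\ref{thm-main}). This meets the known lower bound. In
particular, the optimal rate is~$\Theta(a^2\log a)$ for planar graphs and for graphs
on any fixed surface (Corollary~\ref{cor-planar}). For $K_n$-minor-free graphs, only
a logarithmic gap is left (Corollary~\ref{cor-clique}).

\section{Preliminaries}

Graphs are finite and simple. A set of vertices is \emph{connected} if it is
non-empty and induces a connected subgraph, and we identify components with their
vertex sets. We write~$N(D)$ for the set of vertices outside~$D$ with a neighbor
in~$D$, and~$\log$ for the binary logarithm.

\subsection{Minors and treewidth}

A \emph{model of~$K_{q,t}$} in a graph consists of pairwise disjoint connected sets
$U_1,\dotsc,U_q,F_1,\dotsc,F_t$ with an edge between~$U_i$ and~$F_j$ for all~$i$
and~$j$. We call $F_1,\dotsc,F_t$ the \emph{petals} of the model.

The next theorem is the only deep result on which our upper bounds depend. For
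planar graphs it is just the layering argument recalled above.

\begin{theorem}[Demaine, Hajiaghayi and Kawarabayashi~\cite{dhk}]\label{thm-dhk}
For every graph~$H$, there is a constant~$c_H$ such that for every integer~$k\ge2$,
the vertex set of any $H$-minor-free graph can be partitioned into~$k$ parts so that
deleting any one part leaves a graph of treewidth less than~$c_Hk$.
\end{theorem}

To see that our bounds are tight, we quote the following lower bounds.

\begin{theorem}[Dvořák and Sereni~\cite{ds}; Hodor \emph{et al.}~\cite{hlmr}]\label{thm-lb}
Every rate of fractional $\td$-fragility is~$\Omega(a^2\log a)$ for planar graphs,
$\Omega(a^{s-1}\log a)$ for $K_{s,t}$-minor-free graphs when $2\le s\le t$
and~$t\ge3$, and~$\Omega(a^{n-2})$ for $K_n$-minor-free graphs when~$n\ge3$.
\end{theorem}

\noindent
These are all instances of~\cite[Corollary~1.5]{hlmr}: the
parameters~$\mathrm{rtd}_2$ and~$\mathrm{srtd}_2$ used there equal~$s+1$ and~$s+2$
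on~$K_{s,t}$, and both equal~$n$ on~$K_n$.

We also need a standard way of splitting a graph of small treewidth.

\begin{lemma}\label{lemma-split}
Let~$G$ be a graph of treewidth less than~$k$ whose vertices have non-negative
weights of sum~$w$, and let~$\sigma>0$. There is a set~$B$ of at most~$2kw/\sigma$
vertices such that each component of~$G-B$ has weight at most~$\sigma$ and at
most~$2k$ neighbors in~$B$.
\end{lemma}
\begin{proof}
Root a tree decomposition with bags of size at most~$k$, and move the weight of each
vertex to the highest node whose bag contains it. While the weight of the tree
exceeds~$\sigma$, mark a lowest node whose subtree has weight greater than~$\sigma$
and discard this subtree. At most~$w/\sigma$ nodes get marked. Now close the set of
marked nodes of the original tree under lowest common ancestors, which at most
doubles its size. Each component of the tree minus the marked nodes has weight at
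most~$\sigma$ and is adjacent to at most two marked nodes. Hence we can let~$B$ be
the union of the bags of the marked nodes.
\end{proof}

\subsection{Treedepth relative to a set}

For a graph~$G$ and a set~$Z$, the number~$\td(G,Z)$ is defined recursively;
see~\cite{apex}. It is~$0$ if~$Z\cap V(G)=\varnothing$. Otherwise, it equals
$1+\min_{v\in V(G)}\td(G-v,Z)$ if~$G$ is connected, and the maximum
of~$\td(G[C],Z)$ over the components~$C$ of~$G$ if it is not. The \emph{treedepth}
of~$G$ is~$\td(G)\coloneqq\td(G,V(G))$.

\begin{lemma}\label{lemma-td}
Let~$G$ be a graph and let~$Y$ and~$Z$ be sets.
\begin{itemize}
\item[(i)] If~$H$ is a subgraph of~$G$ and $Y\cap V(H)\subseteq Z$, then
$\td(H,Y)\le\td(G,Z)$.
\item[(ii)] We have $\td(G,Y\cup Z)\le\td(G,Y)+\td(G-Y,Z)$. In particular,
$\td(G,Z)\le|Y\cap V(G)|+\td(G-Y,Z)$.
\item[(iii)] If $\tw(G)<k$ and each component of~$G$ contains at most~$n$ vertices
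of~$Z$, where~$n\ge1$, then $\td(G,Z)\le k(1+\log n)$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove~(i) and~(ii) by induction on~$|V(G)|$. In~(i), we can assume that~$G$
and~$H$ are connected and~$H$ meets~$Y$. If~$v$ attains the minimum
defining~$\td(G,Z)$, then $\td(H,Y)\le1+\td(H-v,Y)\le1+\td(G-v,Z)=\td(G,Z)$.
In~(ii), we can assume that~$G$ is connected and meets~$Y$. If~$v$ attains the
minimum defining~$\td(G,Y)$, then
$\td(G,Y\cup Z)\le1+\td(G-v,Y)+\td(G-v-Y,Z)$, and we conclude by~(i).

For~(iii), recall that in a graph of treewidth less than~$k$, one can delete at
most~$k$ vertices so that no component contains more than half of a prescribed
set~\cite{rs2}. After $1+\lfloor\log n\rfloor$ levels of recursion, no vertex of~$Z$
is left.
\end{proof}

\subsection{Slim trees}

For the rest of the paper, we fix an integer~$t\ge2$. Let~$T$ be a rooted tree that
is a subgraph of a graph~$G$. A \emph{leaf} of~$T$ is a vertex without children,
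and a \emph{branch} is the vertex set of a path from the root to a leaf. Every
vertex counts as its own ancestor and descendant. We say that~$T$ is \emph{slim}
in~$G$ if no model of~$K_{2,t}$ in~$G$ has a leaf of~$T$ in each petal. The example
to keep in mind, for~$t=3$, is a tree in a plane graph with all its leaves on the
outer face.

\begin{lemma}\label{lemma-cover}
Let~$\cB$ be a set of branches of a slim tree in~$G$, and let~$D$ be a component
of~$G-\bigcup\cB$. Then~$N(D)$ is covered by at most~$t-1$ members of~$\cB$.
\end{lemma}
\begin{proof}
Suppose that an inclusion-wise minimal cover of~$N(D)$ by members of~$\cB$ contains
distinct branches $P_1,\dotsc,P_t$. Each~$P_i$ has a vertex~$u_i\in N(D)$ that is in
no other branch of the cover. Let~$F_i$ be the part of~$P_i$ from~$u_i$ to the leaf.
A branch meeting~$F_i$ contains~$u_i$, so~$F_i$ is disjoint from~$P_j$ for~$j\ne i$.
The set $U\coloneqq\bigcup_{i=1}^t(P_i\setminus F_i)$ contains the root, is
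connected, and contains the parent of each~$u_i$. Hence $U,D,F_1,\dotsc,F_t$ is a
model of~$K_{2,t}$ with a leaf in each petal, a contradiction.
\end{proof}

Thus each component is determined by a bounded number of branches. This is the
setting of the random sampling technique of Clarkson and Shor~\cite{cs}, and the
double counting below is that of Gärtner and Welzl~\cite{gw}.

\begin{lemma}\label{lemma-sample}
Let~$\cB$ be a set of branches of a slim tree in~$G$, and let~$0<p<1$. There is a
random set~$\cQ\subseteq\cB$ such that $\Prb[P\in\cQ]\le2p$ for each~$P\in\cB$, and
every component of~$G-\bigcup\cQ$ meets at most~$t/p^2$ members of~$\cB$.
\end{lemma}
\begin{proof}
Form~$\cQ_0$ by taking each member of~$\cB$ independently with probability~$p$.
Fix~$P\in\cB$. For $\cA\subseteq\cB\setminus\{P\}$, let~$D(\cA)$ be the component
of~$G-\bigcup\cA$ containing the leaf of~$P$. From now on,
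$\cA\coloneqq\cQ_0\setminus\{P\}$. Call~$P$ \emph{bad} if~$D(\cA)$ meets more
than~$t/p^2$ members of~$\cB$.

For~$Q\in\cB\setminus\{P\}$, let~$E_Q$ be the event that~$Q$
meets~$D(\cA\setminus\{Q\})$. It is independent of the event~$Q\in\cA$. By
Lemma~\ref{lemma-cover}, all but at most~$t-1$ branches~$Q\in\cA$ satisfy
$D(\cA\setminus\{Q\})=D(\cA)$, and~$E_Q$ fails for all those that do. Taking
expectations gives $p\sum_Q\Prb[E_Q]\le t-1$. If~$Q\ne P$ meets~$D(\cA)$, then~$E_Q$
holds. Therefore the expected number of members of~$\cB$ meeting~$D(\cA)$ is at most
$1+(t-1)/p\le t/p$. By Markov's inequality, $P$ is bad with probability at most~$p$.

Let~$\cQ$ consist of~$\cQ_0$ and all bad branches. Suppose that a component~$D$
of~$G-\bigcup\cQ$ meets a branch~$P\in\cB$. Then~$P$ is not bad. Since~$\bigcup\cQ$
is closed under taking ancestors, $D$ contains the leaf of~$P$. Hence~$D$ is
contained in the set~$D(\cA)$ defined for~$P$, and the bound follows.
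\end{proof}

\section{Maximum component size}\label{sec-size}

The construction in this section is a variant of the tree partition of Dvořák and
Sereni~\cite{ds}: we grow layers and add separators to keep the boundaries small.
The gain comes from tolerating boundaries of size proportional to~$a$, so that the
separators increase the growth by a factor of only~$1+2/a$ per layer.

\begin{lemma}\label{lemma-size}
Let~$a\ge2$ and~$\Delta\ge3$ be integers. Every graph~$G$ of treewidth less than~$k$
and maximum degree at most~$\Delta$ has a $(1/a)$-thin random set~$X$ such that
$\star(G-X)\le90ka(\Delta-1)^{a-1}$.
\end{lemma}
\begin{proof}
We can assume that~$G$ is connected. Set~$\sigma\coloneqq k\Delta a$, and
let~$\partial C$ be the number of edges with exactly one end in a set~$C$.
Let~$L_0$ consist of one vertex. Given $L_0,\dotsc,L_{i-1}$, let~$\cC_i$ be the set
of components of~$G-(L_0\cup\dotsb\cup L_{i-1})$. For~$C\in\cC_i$, let~$F_C$ be the
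set of vertices of~$C$ with a neighbor outside~$C$. Weight each vertex
of~$C\setminus F_C$ by its number of neighbors in~$F_C$, for a total of at
most~$(\Delta-1)\partial C$. Lemma~\ref{lemma-split}, applied
to~$G[C\setminus F_C]$, gives a set~$B_C$ with
$\Delta|B_C|\le2(\Delta-1)\partial C/a$. Let~$L_i$ be the union of the
sets~$F_C\cup B_C$ over~$C\in\cC_i$.

The layers~$L_i$ partition~$V(G)$, and the ends of an edge lie in equal or
consecutive layers. For~$C\in\cC_i$ we have $|C\cap L_i|\le2\,\partial C$, and the
members~$C'$ of~$\cC_{i+1}$ contained in~$C$ satisfy
\[\partial C'\le\sigma+2k\Delta\le2\sigma\qquad\text{and}\qquad
\sum_{C'}\partial C'\le(\Delta-1)(1+2/a)\,\partial C.\]
Moreover, $\sum_{C\in\cC_1}\partial C\le\Delta\le\sigma/2$.

Let~$X$ be the union of the layers whose indices lie in a uniformly random residue
class modulo~$a$. A component of~$G-X$ whose first layer is~$L_i$, with~$i\ge1$, lies
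in one member of~$\cC_i$ and in at most~$a-1$ layers. Its size is thus at most
\[4\sigma\sum_{j=0}^{a-2}\bigl((\Delta-1)(1+2/a)\bigr)^j
\le8e^2\sigma(\Delta-1)^{a-2}\le90ka(\Delta-1)^{a-1}.\]
A component containing~$L_0$ has at most a quarter of this number of vertices
outside~$L_0$, by the same computation applied to all of~$\cC_1$.
\end{proof}

\begin{theorem}\label{thm-size}
For every graph~$H$, there is a constant~$c$ such that for every~$\Delta\ge3$, the
$H$-minor-free graphs of maximum degree at most~$\Delta$ are fractionally
$\star$-fragile at rate~$ca^3(\Delta-1)^a$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm-dhk} with~$a(a+1)$ parts and delete a uniformly random part.
The rest has treewidth~$O(a^2)$, and we apply Lemma~\ref{lemma-size} to it
with~$a+1$ in place of~$a$. Each vertex is deleted with probability at most
$\frac{1}{a(a+1)}+\frac1{a+1}=\frac1a$.
\end{proof}

\section{Treedepth}\label{sec-td}

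Let us first describe the argument for a plane graph, which can be assumed to have
treewidth~$O(a)$. We remove the graph in rounds, each of which takes away a set~$Z$
containing what is left of the outer face. Deleting the set~$Z$ of every $a$-th
round separates the earlier rounds from the later ones, so we can afford
depth~$O(a\log a)$ per round. Achieving this depth requires random cuts through the
interior of the graph, and a vertex could be exposed to such cuts in many rounds. We
therefore make sure that a vertex runs a risk of order~$1/a$ only in the one round in
which it belongs to~$Z$, and a far smaller risk in the others.

We start by eliminating a slim tree. A \emph{cross-section} of a rooted tree is a
set of its vertices that meets every branch exactly once. Cross-sections
$A_1,\dotsc,A_h$ are \emph{successive} if on every branch, the vertex of~$A_i$ is an
ancestor of the vertex of~$A_{i+1}$ for all~$i<h$; the two may coincide. We use
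branches as separators, as Lipton and Tarjan~\cite{lt} did. The point of the next
lemma is that a separator that costs us vertices in~$\ell$ cross-sections can be
chosen so as to make progress proportional to~$\ell$.

\begin{lemma}\label{lemma-tree}
Let~$T$ be a slim tree in a connected graph~$G$, let $A_1,\dotsc,A_h$ be successive
cross-sections of~$T$ with union~$W$, and let~$a\ge2$. There is a $(1/a)$-thin random
set~$X\subseteq V(T)$ such that the graph $G'\coloneqq G-X-(V(T)\setminus W)$
satisfies
\[\td(G',W)\le4th\bigl(1+\ln(8th^2a^2)\bigr).\]
\end{lemma}
\begin{proof}
Set $p\coloneqq1/(2ha)$ and $M\coloneqq t/p^2=4th^2a^2$. For each~$i$, choose one
branch through each vertex of~$A_i$, and let~$\cQ_i$ be the random subset of these
branches given by Lemma~\ref{lemma-sample}. Thus
\begin{equation}\label{eq-net}
\text{every component of $G-\textstyle\bigcup\cQ_i$ contains at most $M$ vertices of $A_i$.}
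\end{equation}
For each~$i$ and each~$P\in\cQ_i$, put in~$X$ the part of~$P$ from its vertex
in~$A_i$ to its leaf, both included. For a fixed~$i$, these parts of the chosen
branches are pairwise disjoint. Hence $\Prb[v\in X]\le2ph=1/a$ for every vertex~$v$.
We now fix the outcome of the random choices.

A \emph{region} is a component of~$G-\bigcup\cB$ for some set~$\cB$ of branches. For
a region~$D$, let $n_i(D)\coloneqq|D\cap A_i|$. If a region contains a vertex
of~$T$, then it contains all its descendants, and so $n_1(D)\le\dotsb\le n_h(D)$.
Let~$\varphi(0)\coloneqq0$, let $\varphi(n)\coloneqq1+\ln\min(n,2M)$ for~$n\ge1$,
and define
\[\Phi(D)\coloneqq\sum_{i=1}^h\varphi(n_i(D)).\]
We prove by induction on~$|D|$ that $\td(G'[D\cap V(G')],W)\le4t\Phi(D)$ for every
region~$D$. The lemma follows by taking~$D=V(G)$.

Let~$D$ be a component of~$G-\bigcup\cB$. We can assume that~$D$ meets~$W$. Let~$b$
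be the least index with~$n_b(D)>0$, and let~$\ell$ be the number of indices~$i$ such
that $1\le n_i(D)\le2M$. These indices are $b,\dotsc,b+\ell-1$.
Set~$z\coloneqq b+2\ell$. Let~$\cQ$ be~$\cQ_z$ if~$z\le h$, and the set of all
branches if~$z>h$. In both cases, a vertex of~$D\cap V(G')$ that lies on a branch
of~$\cQ$ belongs to some~$A_i$ with $b\le i<z$. Therefore
\begin{equation}\label{eq-cheap}
\text{every branch of $\cQ$ has at most $2\ell$ vertices in $D\cap V(G')$.}
\end{equation}

Suppose that~$\ell=0$. Then~$\bigcup\cQ$ is disjoint from~$D\cap V(G')$. On the
other hand, it meets~$D$ by~\eqref{eq-net}, because $z=b$ and~$n_b(D)>2M$. The
components of~$G[D]-\bigcup\cQ$ are thus smaller regions, on which~$\Phi$ is at
most~$\Phi(D)$, and we conclude by induction.

Suppose now that~$\ell\ge1$. For a region~$D'\subseteq D$, let
\[\mu(D')\coloneqq\sum_{i=b}^{b+\ell-1}\frac{n_i(D')}{n_i(D)},\]
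so that~$\mu(D)=\ell$. Call~$D'$ \emph{large} if $\mu(D')>\ell/2$ and~$D'$
meets~$\bigcup\cQ$. We claim that for some set~$\cC\subseteq\cQ$ of at most~$t$
branches, $G[D]-\bigcup\cC$ has no large component. Otherwise, choose~$\cC$ and a
large component~$D'$ with~$|D'|$ minimum. By Lemma~\ref{lemma-cover} applied
to~$\cB\cup\cC$, there is $\cC'\subseteq\cC$ of size at most~$t-1$ such that~$D'$ is
also a component of~$G[D]-\bigcup\cC'$. Add to~$\cC'$ a branch of~$\cQ$ that
meets~$D'$. Each resulting component is either a proper subset of~$D'$, or disjoint
from~$D'$ and hence not large. This contradicts the choice of~$D'$.

Take~$\cC$ as in the claim, and let~$D'$ be a component of~$G[D]-\bigcup\cC$. We
show that
\begin{equation}\label{eq-drop}
\Phi(D')\le\Phi(D)-\ell/2.
\end{equation}
For integers $0\le n'\le n$ with $1\le n\le2M$, we have
$\varphi(n)-\varphi(n')\ge1-n'/n$. Hence $\Phi(D)-\Phi(D')\ge\ell-\mu(D')$, which
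gives~\eqref{eq-drop} if $\mu(D')\le\ell/2$. If $\mu(D')>\ell/2$, then~$D'$
meets~$T$ but not~$\bigcup\cQ$, so~$z\le h$, and $n_z(D')\le M$ by~\eqref{eq-net}.
Each of the~$\ell+1$ indices~$i$ with $b+\ell\le i\le z$ then satisfies
$n_i(D')\le M$ and $n_i(D)>2M$. Consequently~$\Phi$ drops by at
least~$(\ell+1)\ln2$, and~\eqref{eq-drop} holds again.

By~\eqref{eq-cheap}, the set~$\bigcup\cC$ has at most~$2t\ell$ vertices
in~$D\cap V(G')$. Lemma~\ref{lemma-td}(ii), the induction hypothesis
and~\eqref{eq-drop} now yield the bound $2t\ell+4t(\Phi(D)-\ell/2)=4t\Phi(D)$.
\end{proof}

To apply Lemma~\ref{lemma-tree} with~$h=O(a)$, we cut the graph at random distances
from the root. We protect the vertices outside~$Z$ by giving them a very small
length. A shortest-path tree may then contain many short vertices, which we have to
delete. To make this affordable, we lengthen the vertices of the tree and start
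again, $a$ times in all, and use one of the~$a$ trees at random. No vertex is a short
vertex of more than one of them.

In the next two lemmas, the constants hidden in~$O(\cdot)$ depend only on~$t$ and,
when it is present, on~$m$.

\begin{lemma}\label{lemma-round}
Let $R\ge a\ge2$ be integers, and let~$G$ be a graph of treewidth less than~$a$ in
which every vertex is at distance at most~$R$ from a vertex~$x$. Let
$S\subseteq V(G)$, and suppose that no model of~$K_{2,t}$ in~$G$ has a vertex of~$S$
in each petal. Then there are a connected set $Z\supseteq S\cup\{x\}$ and a random
set~$X\subseteq V(G)$ such that
\begin{itemize}
\item[(i)] $\td(G-X,Z)=O(a\log R)$;
\item[(ii)] $\Prb[v\in X]\le3/a$ if~$v\in Z$, and $\Prb[v\in X]\le1/R$
if~$v\notin Z$; and
\item[(iii)] $|N(D)|\le6tR^5$ for every component~$D$ of~$G-Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let~$Z_0\coloneqq\varnothing$. For $j=1,\dotsc,a$ in turn, give each vertex~$v$ the
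length $\lambda_j(v)\coloneqq1$ if~$v\in Z_{j-1}$ and $\lambda_j(v)\coloneqq1/R$
otherwise. Let~$d_j(v)$ be the minimum total length of the vertices of a path
from~$x$ to~$v$. Choose a spanning tree rooted at~$x$ whose paths from the root
attain these minima, let~$T_j$ be its smallest subtree containing~$S\cup\{x\}$, and
set $Z_j\coloneqq Z_{j-1}\cup V(T_j)$. Finally, let~$Z\coloneqq Z_a$, which is a
connected set.

Either all leaves of~$T_j$ are in~$S$ or~$T_j$ has only one vertex, so~$T_j$ is
slim. Since $d_j\le R+1\le2R$, its branches have at most~$2R^2$ vertices. We claim
that for each~$j$, every component~$D$ of~$G-V(T_j)$ satisfies
\begin{equation}\label{eq-pocket}
|N(D)|\le2tR^2\qquad\text{and}\qquad|D\cap Z|\le4tR^5.
\end{equation}
The first bound follows from Lemma~\ref{lemma-cover}. For the second, note that the
leaves of each tree~$T_i$ belong to~$T_j$, and thus lie outside~$D$. Every vertex
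of~$D\cap V(T_i)$ is therefore an ancestor in~$T_i$ of a vertex of~$N(D)$. Hence
$|D\cap V(T_i)|\le4tR^4$, and we sum over the $a\le R$ values of~$i$. A component
of~$G-Z$ lies in a component~$D$ of~$G-V(T_1)$ and has all its neighbors
in~$N(D)\cup(D\cap Z)$, so~(iii) follows.

Choose $j\in\{1,\dotsc,a\}$ and a real number $\theta\in[0,a)$ uniformly and
independently. Let $X_1\coloneqq Z_j\setminus Z_{j-1}$, a $(1/a)$-thin subset
of~$Z$. Let~$X_2$ be the set of vertices~$v$ for which the interval
$(d_j(v)-\lambda_j(v),d_j(v)]$ meets $\theta+a\mathbb{Z}$. Given~$j$, this happens
with probability~$\lambda_j(v)/a$, which is at most~$1/a$ in general and at
most~$1/R$ when~$v\notin Z$. For an integer~$n$, let
\[V_n\coloneqq\{v\in V(G):\theta+na\le d_j(v)<\theta+(n+1)a\}.\]
Adjacent vertices~$u$ and~$v$ satisfy $d_j(v)-\lambda_j(v)\le d_j(u)$, so every
component of~$G-X_2$ lies in one of the sets~$V_n$.

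For an integer~$i$, form~$A_i$ by taking from each branch of~$T_j$ its first
vertex~$v$ with $d_j(v)\ge i$, or its leaf if there is no such vertex. These are
successive cross-sections. A vertex $v\in V(T_j)\setminus X_1$ has length~$1$, and
hence belongs to~$A_{\lfloor d_j(v)\rfloor}$. It follows that
$(V(T_j)\setminus X_1)\cap V_n$ is contained in the union~$W_n$ of~$a+1$ consecutive
sets~$A_i$. For each~$n$ such that~$V_n$ is non-empty, apply Lemma~\ref{lemma-tree}
to these~$a+1$ cross-sections to obtain a random set~$Y_n$. Then
$X_3\coloneqq\bigcup_n(Y_n\cap V_n)$ is a $(1/a)$-thin subset of~$Z$, and
$X\coloneqq X_1\cup X_2\cup X_3$ satisfies~(ii).

A component of~$G-X$ that lies in~$V_n$ avoids both~$Y_n$
and~$V(T_j)\setminus W_n$. Thus Lemmas~\ref{lemma-tree} and~\ref{lemma-td}(i) give
$\td(G-X,V(T_j))=O(a\log a)$. By~\eqref{eq-pocket} and Lemma~\ref{lemma-td}(iii), we
also have $\td(G-V(T_j),Z)=O(a\log R)$. Adding these bounds by
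Lemma~\ref{lemma-td}(ii) proves~(i).
\end{proof}

For planar graphs, one set~$S$ is enough. To exclude~$K_{s,t}$ for larger~$s$, we
need several. Given \emph{terminal sets} $S_1,\dotsc,S_m\subseteq V(G)$, we say that
a set of vertices is \emph{rich} if it is connected and meets each of them.
When~$m=0$, every connected set is rich. A model is \emph{rich} if all its petals
are; this is a variant of the rich models used in~\cite{hlmr}. We reduce to
Lemma~\ref{lemma-round} by contracting a sparse random family of small rich sets.

\begin{lemma}\label{lemma-rich}
Let $R\ge a\ge2$ be integers, and let~$G$ be a graph of treewidth less than~$a$ in
which every vertex is at distance at most~$R$ from a vertex~$x$. Suppose that~$G$
has no rich model of~$K_{2,t}$ with respect to terminal sets $S_1,\dotsc,S_m$. Then
there is a random pair~$(X,Z)$ of vertex sets such that~$Z$ is connected and
contains~$x$, every rich set meets~$X\cup Z$, $\td(G-X,Z)=O(a\log R)$, and each
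vertex~$v$ satisfies
\[\Prb[v\in X]\le\frac{m+3}{R}+\frac3a\Prb[v\in Z].\]
\end{lemma}
\begin{proof}
Let~$\cF$ be a maximal family of pairwise disjoint rich sets that avoid~$x$ and have
at most~$mR+1$ vertices each, and let $G_0\coloneqq G-x-\bigcup\cF$. Choose
$\rho\in\{1,\dotsc,R\}$ uniformly. Let~$X_0$ be the set of vertices of~$G_0$ whose
distance in~$G_0$ from~$S_i\cap V(G_0)$ is exactly~$\rho$ for some~$i$. This set is
$(m/R)$-thin. If~$G_0-X_0$ contained a rich set, then any vertex of this set would be
at distance less than~$\rho$ in~$G_0$ from each terminal set. This vertex
and~$m$ shortest paths would form a rich set that could be added to~$\cF$. Hence
every rich set meets $X_0\cup\{x\}\cup\bigcup\cF$. If~$\cF$ is empty, then the
pair~$(X_0,\{x\})$ is as required, so suppose it is not.

Let~$G^*$ be obtained from~$G$ by contracting each member of~$\cF$ to a vertex. In a
breadth-first search tree of~$G^*$ rooted at~$x$, let~$T$ be the smallest subtree
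containing~$x$ and all the contracted vertices. Its branches have at most~$R+1$
vertices. Its leaves correspond to rich sets, so~$T$ is slim in~$G^*$. Let~$\cQ$ be
given by Lemma~\ref{lemma-sample} for the set of all branches of~$T$ and~$p=1/R$.
Let~$Z^*$ and~$Y$ be the subsets of~$V(G)$ corresponding to~$V(T)$
and~$\bigcup\cQ$, respectively. Each component of~$G-Y$ contains at most
$tR^2(R+1)(mR+1)$ vertices of~$Z^*$, and so by Lemma~\ref{lemma-td}(iii),
\begin{equation}\label{eq-rest}
\td(G-Y,Z^*)=O(a\log R).
\end{equation}

Let~$\cF'\subseteq\cF$ correspond to the leaves of the branches in~$\cQ$. The
set~$\bigcup\cF'$ is $(2/R)$-thin. Let~$\hat G$ be obtained from~$G$ by contracting
only the members of~$\cF'$, and let~$S$ be the set of the resulting vertices. A
model of~$K_{2,t}$ in~$\hat G$ with a vertex of~$S$ in each petal would give a rich
model in~$G$, and contractions increase neither treewidth nor distances. Hence
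Lemma~\ref{lemma-round} applies to~$\hat G$, $x$ and~$S$, and gives sets~$\hat Z$
and~$\hat X$. Let~$Z'\subseteq V(G)$ correspond to~$\hat Z$, and define
\[X\coloneqq X_0\cup\bigcup\cF'\cup(\hat X\setminus S)\qquad\text{and}\qquad
Z\coloneqq Z'\cup Z^*.\]
Both~$Z'$ and~$Z^*$ are connected and contain~$x$, and~$Z^*$ contains~$\bigcup\cF$.
Thus~$Z$ is connected and every rich set meets~$X\cup Z$. The bound
on~$\Prb[v\in X]$ follows by using Lemma~\ref{lemma-round}(ii) conditionally
on~$\cQ$. Since~$G-X$ is a subgraph of~$\hat G-\hat X$, we have
\begin{equation}\label{eq-first}
\td(G-X,Z')=O(a\log R).
\end{equation}

It remains to deal with~$Y$. Let~$D$ be a component of~$G-Z'$, and so also
of~$\hat G-\hat Z$. Let $\pi\colon V(\hat G)\to V(G^*)$ be the contraction map. For
$v\in D\cap Y$, take a branch of~$\cQ$ through~$\pi(v)$, and consider its part
from~$\pi(v)$ to the leaf. The preimage of this part is connected in~$\hat G$ and
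contains both~$v$ and a vertex of~$S\subseteq\hat Z$. It therefore contains a
neighbor~$u$ of~$D$ in~$\hat G$, and~$\pi(v)$ is an ancestor of~$\pi(u)$ in~$T$. By
Lemma~\ref{lemma-round}(iii), it follows that $|D\cap Y|\le6tR^5(R+1)(mR+1)$. Hence
$\td(G-Z',Y)=O(a\log R)$. Together with~\eqref{eq-rest}, \eqref{eq-first} and
Lemma~\ref{lemma-td}, this gives
\[\td(G-X,Z)\le\td(G-X,Z')+\td(G-Z',Y)+\td(G-Y,Z^*)=O(a\log R).\qedhere\]
\end{proof}

We now remove the bound on the radius and pass from~$K_{2,t}$ to~$K_{q,t}$. For
this, the connectivity of~$Z$ has to be relaxed. Let~$G$ be a connected graph with a
root~$x$ and some terminal sets. For a set~$D$ not containing~$x$, let~$U(D)$ be the
component of~$G-D$ that contains~$x$. A pair~$(X,Z)$ of vertex sets is a
\emph{barrier} if~$x\in Z$ and every component~$D$ of~$G-(X\cup Z)$ is not rich and
satisfies $N(D)\cap Z\subseteq U(D)$.

In the induction below, the part of the graph already removed serves as one more
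vertex of the excluded minor, at the cost of a factor~$a$. This scheme is adapted
from Hodor \emph{et al.}~\cite{hlmr}; see also~\cite{isw}.

\begin{lemma}\label{lemma-ind}
For all integers~$q\ge2$ and~$m\ge0$, there is a constant $c=c(q,m,t)$ with the
following property. Let $R\ge a\ge2$ be integers, and let~$G$ be a connected graph of
treewidth less than~$a$, with a root~$x$ and~$m$ terminal sets, that has no rich
model of~$K_{q,t}$. Then~$G$ has a random barrier~$(X,Z)$ such that
$\td(G-X,Z)\le ca^{q-1}\log R$ and each vertex~$v$ satisfies
\[\Prb[v\in X]\le\frac cR+\frac ca\Prb[v\in Z].\]
\end{lemma}
\begin{proof}
We use induction on~$q$, for all~$m$ at once. Let~$L_i$ be the set of vertices at
distance~$i$ from~$x$. Choose $\rho\in\{1,\dotsc,R\}$ uniformly, and let
$X_0\coloneqq L_\rho\cup L_{\rho+R}\cup L_{\rho+2R}\cup\dotsb$, a $(1/R)$-thin set.
A \emph{strip} is a set $L_{i+1}\cup\dotsb\cup L_{i'-1}$, where~$i$ and~$i'$ are
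consecutive terms of the sequence $0,\rho,\rho+R,\dotsc$. Each strip has fewer
than~$R$ layers, and each component of~$G-X_0-x$ lies in a strip.

Suppose first that~$q=2$. For a non-empty strip~$W$ with first layer~$L_{i+1}$, let
$B_W\coloneqq L_0\cup\dotsb\cup L_i$. Let~$G_W$ be obtained from~$G[B_W\cup W]$ by
contracting~$B_W$ to a root, and restrict the terminal sets to~$W$.
Lemma~\ref{lemma-rich} applies to~$G_W$ and gives a pair~$(X_W,Z_W)$. Set
\[X\coloneqq X_0\cup\bigcup_W(X_W\cap W)\qquad\text{and}\qquad
Z\coloneqq\{x\}\cup\bigcup_W(Z_W\cap W).\]
A component~$D$ of~$G-(X\cup Z)$ lies in a strip~$W$ and avoids~$X_W\cup Z_W$, so it
is not rich. Its neighbors in~$Z$ belong to $B_W\cup(Z_W\cap W)$, which is a
connected set containing~$x$ and avoiding~$D$. Thus~$(X,Z)$ is a barrier. We have
$\td(G-X,Z)\le1+\max_W\td(G_W-X_W,Z_W)$, and both required bounds follow from
Lemma~\ref{lemma-rich}.

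Suppose now that~$q\ge3$, and let $c'\coloneqq c(q-1,m+1,t)$ and
$Z_0\coloneqq\{x\}$. We define sets~$X_i$ and~$Z_i$ in rounds $i=1,2,\dotsc$. Let
$G_i\coloneqq G-\bigcup_{j<i}(X_j\cup Z_j)$, and let~$\cD_i$ be the set of rich
components of~$G_i$. For~$D\in\cD_i$, the set $S_D\coloneqq N(U(D))$ is a non-empty
subset of~$D$. Give~$G[D]$ a root~$x_D\in S_D$ and~$m+1$ terminal sets,
namely~$S_D$ and the restrictions of the original ones. A rich model of~$K_{q-1,t}$
in~$G[D]$ would form, together with~$U(D)$, a rich model of~$K_{q,t}$ in~$G$. Hence
the induction hypothesis, used with~$R^2$ in place of~$R$, gives a random
barrier~$(X_D,Z_D)$ of~$G[D]$. Let $X_i\coloneqq\bigcup_{D\in\cD_i}X_D$ and
$Z_i\coloneqq\bigcup_{D\in\cD_i}Z_D$.

Each~$D'\in\cD_{i+1}$ is contained in some~$D\in\cD_i$, and it avoids~$S_D$
because~$(X_D,Z_D)$ is a barrier. Every path from~$x$ to~$D'$ enters~$D$
through~$S_D$, so~$D'$ is strictly farther from~$x$ than~$D$ is. Since each member
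of~$\cD_1$ lies in a strip, $\cD_R$ is empty, and there are fewer than~$R$ rounds.

We claim that for every~$i\ge1$ and every component~$D$ of~$G_i$,
\begin{equation}\label{eq-conn}
N(D)\cap(Z_0\cup\dotsb\cup Z_{i-1})\subseteq U(D).
\end{equation}
This is clear for~$i=1$. Assume it holds for~$i$, and let~$D'$ be a component
of~$G_{i+1}$, contained in a component~$D$ of~$G_i$. If~$D\notin\cD_i$, then
$D'=D$ and this set has no neighbor in~$Z_i$, so the claim persists. Otherwise,
let~$U'$ be the component of~$G[D]-D'$ containing~$x_D$. The neighbors of~$D'$
in~$Z_i$ lie in~$U'$, and those in $Z_0\cup\dotsb\cup Z_{i-1}$ lie in~$U(D)$.
As~$x_D\in S_D$, the set~$U(D)\cup U'$ is connected, and thus contained in~$U(D')$.
This proves~\eqref{eq-conn}.

If moreover~$D'\in\cD_{i+1}$, then~$D'$ avoids~$S_D$, that is, it has no neighbor
in~$U(D)$. By~\eqref{eq-conn}, we obtain
\begin{equation}\label{eq-sep}
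N(D')\subseteq X_0\cup\dotsb\cup X_i\cup Z_i\qquad\text{for all $D'\in\cD_{i+1}$,}
\end{equation}
which also holds trivially for~$i=0$.

Choose a residue~$\theta$ modulo~$a$ uniformly, independently of all previous
choices, and set
\[Z\coloneqq\bigcup_{i\ge0}Z_i\qquad\text{and}\qquad
X\coloneqq\bigcup_{i\ge0}X_i\cup\bigcup_{i\equiv\theta}Z_i.\]
Since $G-(X\cup Z)=G_R$, the pair~$(X,Z)$ is a barrier by~\eqref{eq-conn}.
Conditioning on the previous rounds shows that
$\Prb[v\in X_i]\le c'/R^2+(c'/a)\Prb[v\in Z_i]$ for~$i\ge1$. The sets~$Z_i$ are
pairwise disjoint, and so summing over the rounds gives
\[\Prb[v\in X]\le\frac{c'+1}{R}+\frac{c'+1}{a}\Prb[v\in Z].\]

Finally, let~$C$ be a component of~$G-X$. The members of~$\cD_{i+1}$ cover~$Z_j$
for~$j>i$ and avoid~$Z_j$ for~$j\le i$. When~$i\equiv\theta$, all their neighbors
are in~$X$ by~\eqref{eq-sep}. Therefore~$C$ meets fewer than~$a$ of the sets~$Z_j$.
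For~$j\ge1$, a component of $G[C]-(Z_0\cup\dotsb\cup Z_{j-1})$ that meets~$Z_j$ is
contained in~$D\setminus X_D$ for some~$D\in\cD_j$. Applying Lemma~\ref{lemma-td} to
the sets~$Z_j$ in increasing order of~$j$, we get
$\td(G[C],Z)\le1+a\cdot c'a^{q-2}\log(R^2)$. Hence $c\coloneqq2c'+1$ is as required.
\end{proof}

\noindent
Our main result is the case without terminal sets.

\begin{theorem}\label{thm-main}
For all integers~$s,t\ge2$, the class of $K_{s,t}$-minor-free graphs is fractionally
$\td$-fragile at rate~$O(a^{s-1}\log a)$.
\end{theorem}
\begin{proof}
Let~$H\coloneqq K_{s,t}$, let~$G$ be $H$-minor-free, and let~$a\ge2$. Apply
Theorem~\ref{thm-dhk} with~$2a$ parts and delete a uniformly random part. Let
$c\coloneqq c(s,0,t)$, and let~$b$ be the least integer that is at least
$\max(2,2c_Ha,4ca)$, so~$b=O(a)$. Each remaining component~$C$ induces a graph of
treewidth less than~$b$. Apply Lemma~\ref{lemma-ind} to it with~$q=s$, $m=0$, any
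root, and~$b$ in place of both~$a$ and~$R$. Since every connected set is rich, the
barrier~$(X,Z)$ satisfies $X\cup Z=C$. Therefore
\[\td(G[C]-X)=\td(G[C]-X,Z)\le cb^{s-1}\log b=O(a^{s-1}\log a).\]
In total, each vertex is deleted with probability at most
$\frac1{2a}+\frac{2c}{b}\le\frac1a$.
\end{proof}

By Theorem~\ref{thm-lb}, this rate is optimal when $s\le t$ and~$t\ge3$. Euler's
formula shows that graphs of Euler genus at most~$g$ have no $K_{3,2g+3}$-minor, so
the case~$s=3$ answers the question of Dvořák and Sereni.

\begin{corollary}\label{cor-planar}
The optimal rate of fractional $\td$-fragility of planar graphs
is~$\Theta(a^2\log a)$. The same holds for the graphs embeddable in any fixed
surface.
\end{corollary}

A graph~$H$ with a vertex cover of size~$s$ is a minor of~$K_{s,t}$ for
$t=|V(H)|+\binom s2$, since we can spend~$\binom s2$ vertices of the large side to
turn the small side into a clique. This gives the following.

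\begin{corollary}\label{cor-clique}
If a graph~$H$ has a vertex cover of size~$s\ge2$, then $H$-minor-free graphs are
fractionally $\td$-fragile at rate~$O(a^{s-1}\log a)$. In particular, for~$n\ge3$,
the $K_n$-minor-free graphs are fractionally $\td$-fragile at
rate~$O(a^{n-2}\log a)$.
\end{corollary}

For~$n\ge5$, we do not know whether the logarithm in the last bound is needed, the
lower bound being~$\Omega(a^{n-2})$. Nor do we determine the rate for every excluded
minor, or decide whether the factor~$a^3$ in Theorem~\ref{thm-size} can be replaced
by a constant.

\begin{thebibliography}{99}
\bibitem{baker} B.~S. Baker, Approximation algorithms for NP-complete problems on
planar graphs, \emph{J. ACM} 41 (1994), 153--180.
\bibitem{cs} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in
computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989), 387--421.
\bibitem{dhk} E.~D. Demaine, M.~Hajiaghayi and K.~Kawarabayashi, Algorithmic graph
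minor theory: decomposition, approximation, and coloring, in \emph{Proc. 46th IEEE
Symposium on Foundations of Computer Science}, 2005, 637--646.
\bibitem{twd} Z.~Dvořák, Sublinear separators, fragility and subexponential
expansion, \emph{European J. Combin.} 52 (2016), 103--119.
\bibitem{ds} Z.~Dvořák and J.-S. Sereni, On fractional fragility rates of graph
classes, \emph{Electron. J. Combin.} 27 (2020); arXiv:1907.12634.
\bibitem{gw} B.~Gärtner and E.~Welzl, A simple sampling lemma: analysis and
applications in geometric optimization, \emph{Discrete Comput. Geom.} 25 (2001),
569--590.
\bibitem{apex} J.~Hodor, H.~La, P.~Micek and C.~Rambaud, Quickly excluding an
apex-forest, preprint, 2024.
\bibitem{hlmr} J.~Hodor, H.~La, P.~Micek and C.~Rambaud, Centered colorings and weak
coloring numbers in minor-closed graph classes, arXiv:2603.13097, 2026.
\bibitem{isw} F.~Illingworth, A.~Scott and D.~R. Wood, Product structure of graphs
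with an excluded minor, \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).
\bibitem{lt} R.~J. Lipton and R.~E. Tarjan, A separator theorem for planar graphs,
\emph{SIAM J. Appl. Math.} 36 (1979), 177--189.
\bibitem{rs2} N.~Robertson and P.~D. Seymour, Graph minors. II. Algorithmic aspects
of tree-width, \emph{J. Algorithms} 7 (1986), 309--322.
\end{thebibliography}

\end{document}
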